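\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathbb{O}}
\newcommand\CC{\mathcal{C}}
\DeclareMathOperator{\Mem}{Mem}
\DeclareMathOperator{\RQC}{RQC}

\title{Detecting Relatively Quasiconvex Subgroups:\\ Optimal Hypotheses and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a semi-algorithm which detects relatively quasiconvex subgroups $H$ of a relatively hyperbolic group $(G,\PP)$, using only the word problem in $\PP$ and non-membership in the parabolic subgroups of $H$. Detection is shown to be possible in all groups hyperbolic relative to $\PP$ if and only if the uniform membership problem of $\PP$ is solvable. For recursively presented $\PP$, the worst-case complexity of detection is exactly the Turing jump of that problem. In particular, it is $\Sigma^0_2$-complete in some finitely presented relatively hyperbolic group with solvable word problem.
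\end{abstract}

\section{Introduction}\label{sec:intro}

Hyperbolic groups have a good algorithmic theory, but their finitely generated subgroups in general do not, as the construction of Rips \cite{Rips} shows. The well-behaved subgroups are the quasiconvex ones, i.e.\ those $H$ for which all geodesics with endpoints in $H$ stay uniformly close to $H$. Kapovich \cite{Kap} showed that they can be detected: there is a semi-algorithm which stops precisely on the finite sets that generate a quasiconvex subgroup.

\smallskip
The corresponding subgroups of a relatively hyperbolic group $(G,\PP)$, where $\PP=\{P_1,\ldots,P_n\}$, are the relatively quasiconvex ones. (Definitions are recalled in Section~\ref{sec:prelim}.) For toral relatively hyperbolic groups, Kharlampovich, Miasnikov and Weil \cite{KMW} detected those of peripherally finite index, and Kim \cite{Kim} detected all of them. Kharlampovich and Weil \cite{KW} solved their membership problem when the $P_i$ are, among other things, bi-automatic, slender and subgroup separable.

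The most general result so far is due to Carstensen \cite{Car} (see also \cite{CarThesis}). His semi-algorithm detects relatively quasiconvex subgroups and computes an induced peripheral structure, provided that the following are given:
\begin{itemize}
\item[(C0)] finite presentations of the $P_i$,
\item[(C1)] a solution to the membership problem in the $P_i$, uniformly for all finitely generated subgroups, and
\item[(C2)] an algorithm deciding finiteness of such subgroups.
\end{itemize}
He observes that (C2) is needed only to discard finite groups from the output, and that it is necessary for this purpose. He leaves open whether (C1) can be relaxed. The natural hope is that Kapovich's theorem extends to all relatively hyperbolic groups with solvable word problem.

\smallskip
This paper shows that it does not, and determines what is true instead. The first theorem removes (C0) and replaces (C1) by a condition that concerns only the subgroup at hand.

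An \emph{exclusion list} is a sequence of true statements of the form ``$p\notin\langle S\rangle$'', where $p$ is a word and $S$ a finite set of words in the generators of one $P_i$. An algorithm receives its terms one at a time, with arbitrary delays. The list is \emph{complete for $H\leq G$} if it contains every such statement in which $\langle S\rangle$ is infinite and of the form $P_i\cap g^{-1}Hg$ with $g\in G$.

\begin{theorem}\label{thm:main}
There is a semi-algorithm which takes as input a finite relative presentation of a relatively hyperbolic group $(G,\PP)$ with finite generating set $X$, finite generating sets and solutions to the word problem for the $P_i$, a finite set $Y\subseteq X^*$ and an exclusion list, and which has the following properties for $H=\langle Y\rangle$.
\begin{enumerate}
\item If it stops, then $H$ is relatively quasiconvex, and it returns
\begin{itemize}
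\item generating sets of a finite family $\OO$ of subgroups of $H$ whose infinite members form an induced structure,
\item a finite relative presentation of $(H,\OO)$,
\item $\lambda,c$ such that $(H,d_{Y\cup\mathcal O})\to(G,d_{X\cup\mathcal P})$ is a $(\lambda,c)$-quasiisometric embedding, and a relative quasiconvexity constant $\nu$.
\end{itemize}
\item If $H$ is relatively quasiconvex and the list is complete for $H$, then it stops. The output and the list then solve the membership problem of $(G,H)$.
\end{enumerate}
Given \textup{(C2)}, the finite members can be removed from $\OO$.
\end{theorem}

\begin{corollary}\label{cor:cases}
No exclusion list has to be supplied if \textup{(a)} \textup{(C1)} is given, or \textup{(b)} a solution to the membership problem of the single pair $(G,H)$ is given, or \textup{(c)} \textup{(C0)} is given and each infinite $P_i\cap g^{-1}Hg$ is separable in $P_i$. In each case the semi-algorithm stops if and only if $H$ is relatively quasiconvex.
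\end{corollary}

Case (a) contains Carstensen's theorem. Case (c) covers the subgroups of peripherally finite index in every finitely presented relatively hyperbolic group with solvable word problem.

\smallskip
The other two theorems show that nothing better is possible. Let $\Mem(\PP)$ be the set of pairs $(p,S)$ as above with $p\in\langle S\rangle$, so that (C1) asks for a decision procedure for $\Mem(\PP)$. Let $\RQC(G,\PP)$ be the set of finite $Y\subseteq X^*$ that generate a relatively quasiconvex subgroup.

\begin{theorem}\label{thm:iff}
Let $\PP$ be a finite family of finitely generated groups. The following are equivalent:
\begin{enumerate}
\item $\Mem(\PP)$ is decidable.
\item $\RQC(G,\PP)$ is recursively enumerable for every finitely generated group $G$ that is hyperbolic relative to $\PP$.
\end{enumerate}
The equivalence also holds relative to any oracle.
\end{theorem}

\begin{theorem}\label{thm:jump}
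For every finitely generated relatively hyperbolic group $(G,\PP)$, the set $\RQC(G,\PP)$ is many-one reducible to the Turing jump $\Mem(\PP)'$.

For every finite family $\PP$ of finitely generated, recursively presented groups there is a finitely generated group $G$, hyperbolic relative to $\PP$, such that $\RQC(G,\PP)$ is many-one equivalent to $\Mem(\PP)'$. If the $P_i$ are finitely presented, so is $G$.
\end{theorem}

By Mihailova's construction \cite{Mih}, $\Mem(\{F_2\times F_2\})$ is Turing equivalent to the halting problem. Hence:

\begin{corollary}
There is a finitely presented group, hyperbolic relative to $F_2\times F_2$ and so with solvable word problem, in which relative quasiconvexity is $\Sigma^0_2$-complete. No semi-algorithm detects it, even with an oracle for the halting problem restricted to finitely many fixed queries, and no algorithm decides it with the full halting oracle.
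\end{corollary}

Sections~\ref{sec:prelim} and~\ref{sec:cusped} collect known results and some effective geometry of cusped graphs. Section~\ref{sec:algorithm} proves Theorem~\ref{thm:main}. Section~\ref{sec:rules} develops a variant of the Rips construction and derives Theorem~\ref{thm:iff} from it. Section~\ref{sec:machines} proves Theorem~\ref{thm:jump}, and Section~\ref{sec:discussion} discusses the scope of the results.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq1$, each $P_i$ has a finite symmetric generating set $X_i$ with word length $|\cdot|_i$, and $X$ is a finite symmetric generating set of $G$. The $X_i$ are given as sets of words over $X$. After enlarging $X$, which changes all constants computably, it is assumed that $X_i\subseteq X$. Write $\mathcal P=\bigsqcup(P_i\setminus\{1\})$, and define $\mathcal O$ from $\OO$ in the same way.

\begin{definition}[Osin \cite{Osin}]
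$G$ is \emph{hyperbolic relative to $\PP$} if it has a finite presentation relative to $\PP$ with linear relative Dehn function. A subgroup $H$ is then \emph{relatively quasiconvex}, with constant $\nu$, if every vertex of every geodesic in $\Gamma(G,X\cup\mathcal P)$ with endpoints in $H$ has $d_X$-distance at most $\nu$ from $H$.
\end{definition}

Neither notion depends on $X$, and neither is affected by adding or deleting finite peripheral subgroups.

\begin{theorem}[Hruska \cite{Hru}, Thm.~9.1; Osin \cite{Osin}, Prop.~2.29]\label{thm:induced}
Let $H$ be relatively quasiconvex. The infinite groups $H\cap gP_ig^{-1}$ form finitely many $H$-conjugacy classes, and $H$ is hyperbolic relative to any set of representatives, which is called an \emph{induced structure}. If $H$ is finitely generated, then so are these groups.
\end{theorem}

\begin{theorem}[Dahmani \cite{Dah}, see \cite{Bog}, Thm.~2.6; Osin \cite{Osin}, Thm.~5.1]\label{thm:wp}
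From a finite relative presentation of a relatively hyperbolic group $(G,\PP)$ and solutions to the word problems of the finitely generated groups $P_i$, one can compute a linear bound for the relative Dehn function. Given this bound, the word problem of $G$ is solved by an algorithm that calls the word problems of the $P_i$.
\end{theorem}

\begin{theorem}[Carstensen \cite{Car}, Thm.~2.8, after \cite{Osin}, Thm.~4.13]\label{thm:nu}
Let $H=\langle Y\rangle$ and $O_j\leq H\cap g_jP_{i_j}g_j^{-1}$ for $1\leq j\leq m$. If $(H,d_{Y\cup\mathcal O})\to(G,d_{X\cup\mathcal P})$ is a $(\lambda,c)$-quasiisometric embedding, then a relative quasiconvexity constant for $H$ can be computed from $\lambda$, $c$, $Y$, the $g_j$, the relative presentation and a linear bound for its Dehn function.
\end{theorem}

A graph is called \emph{$\delta$-hyperbolic} if each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on the other two sides. Here $\delta\geq1$ is an integer. The next statement combines the local-to-global principle for quasigeodesics with their stability.

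\begin{theorem}[\cite{CDP}, Ch.~3]\label{thm:ltg}
From $\delta,\mu,N$ one can compute integers $L,\Lambda,R$ with the following property. Let $v_0,\ldots,v_s$ be vertices of a $\delta$-hyperbolic graph such that $d(v_t,v_{t+1})\leq\mu$ for all $t$, and $|t-t'|\leq N d(v_t,v_{t'})+N$ whenever $|t-t'|\leq L$. Then $s\leq\Lambda d(v_0,v_s)+\Lambda$, and $\{v_0,\ldots,v_s\}$ is within Hausdorff distance $R$ of the vertex set of any geodesic from $v_0$ to $v_s$.
\end{theorem}

The \emph{Turing jump} $A'$ of a set $A$ is the set of $e$ such that the $e$-th oracle machine, with oracle $A$, halts on input $e$. Every set that is recursively enumerable relative to $A$ is many-one reducible to $A'$.

\section{Cusped Graphs}\label{sec:cusped}

\begin{definition}[Groves--Manning \cite{GM}]
The \emph{cusped graph} $\CC$ consists of the Cayley graph $\Gamma(G,X)$, vertices $(g,i,k)$ for $g\in G$, $1\leq i\leq n$ and $k\geq1$, and the following edges, where $(g,i,0):=g$:
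\begin{itemize}
\item \emph{vertical} edges from $(g,i,k)$ to $(g,i,k+1)$ for $k\geq0$,
\item \emph{horizontal} edges from $(g,i,k)$ to $(gp,i,k)$ for $k\geq1$ and $p\in P_i$ with $0<|p|_i\leq2^k$.
\end{itemize}
The number $k$ is the \emph{depth} of $(g,i,k)$. The components of the subgraph spanned by the vertices of positive depth are called \emph{horoballs}. They correspond to the pairs $(i,gP_i)$. The metric of $\CC$ is denoted by $d$.
\end{definition}

The graph $\CC$ is locally finite, and its balls can be constructed from a solution to the word problem of $G$. It is hyperbolic by \cite[Thm.~3.25]{GM}. The following is the equivalence of Hruska's conditions (QC-3) and (QC-5).

\begin{theorem}[\cite{Hru}; see also \cite{MMP}, Appendix~A]\label{thm:qc3}
$H\leq G$ is relatively quasiconvex if and only if the vertices of depth $0$ on geodesics of $\CC$ with endpoints in $H$ lie at bounded distance from $H$.
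\end{theorem}

\begin{lemma}\label{lem:delta}
A hyperbolicity constant $\delta$ of $\CC$ can be computed from a finite relative presentation and a solution to the word problem of $G$.
\end{lemma}

\begin{proof}
The Cartan--Hadamard theorem \cite[Thm.~A.1]{Cou} concerns length spaces whose fundamental group is normally generated by loops of diameter less than $10^{-5}\sigma$, where $\sigma>10^7\delta'$. It states that if the four-point condition with constant $\delta'$ holds in all balls of radius $\sigma$, then it holds globally with constant $300\delta'$.

By \cite[Prop.~3.7]{GM}, $\pi_1(\CC)$ is normally generated by loops of length at most $5$ and loops labeled by the relators, written over $X$. By \cite[Thm.~3.8]{GM}, combinatorial horoballs are hyperbolic with a universal constant. So once $\delta'$ exceeds an explicit bound, and with $\sigma=10^8\delta'$, only the balls centered at depth at most $2\sigma+1$ have to be tested. Up to the action of $G$ these lie in a finite, constructible part of $\CC$, and it suffices to test vertices, at the cost of an additive constant. Increase $\delta'$ until the test succeeds. This happens because $\CC$ is hyperbolic.
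\end{proof}

\begin{lemma}\label{lem:horo}
If two vertices are joined by a path of length $\ell$ inside a horoball, then they are joined inside it by a path of length at most $2\ell$ which consists of two vertical segments and at most one horizontal edge.
\end{lemma}

\begin{proof}
Let the path run from $(g,i,k)$ to $(g',i,k')$, reach depth $m$ and have $t$ horizontal edges. The case $t=0$ is clear. Otherwise $\ell\geq2m-k-k'+t$ and $|g^{-1}g'|_i\leq t2^m\leq2^{m+t-1}$. Crossing at depth $m+t-1$ gives a path of length at most $2m-k-k'+2t-1\leq2\ell$.
\end{proof}

\begin{lemma}\label{lem:thick}
\begin{enumerate}
\item For $g\in G$ and $p\in P_i$, each vertex of a geodesic from $g$ to $gp$ is within $2\delta$ of some $(g,i,k)$ or $(gp,i,k)$.
\item Let $R\geq0$ and $D=R+8\delta$. A geodesic $\gamma$ from $1$ to $g\in G$ has at most $(4D+1)(|g|_{X\cup\mathcal P}+1)$ vertices of depth at most $R$.
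\end{enumerate}
\end{lemma}

\begin{proof}
1. The vertical rays over $g$ and $gp$ are geodesics. They are eventually joined by an edge, and geodesic quadrilaterals are $2\delta$-slim.

2. Let $1=a_0,\ldots,a_r=g$ be the vertices of a geodesic in $\Gamma(G,X\cup\mathcal P)$, and let $a'_s$ be a vertex of $\gamma$ nearest to $a_s$ in $\CC$. A vertex $z$ of $\gamma$ of depth at most $R$ lies between $a'_s$ and $a'_{s+1}$ for some $s$. It is therefore within $2\delta$ of a vertex $y$ on one of the geodesics $[a_s,a'_s]$, $[a_{s+1},a'_{s+1}]$, $[a_s,a_{s+1}]$ of $\CC$.

In the first two cases $z$ is within $4\delta$ of $a'_s$ or $a'_{s+1}$. In the third case $y$ has depth at most $R+2\delta$, so by part~1 it is within $R+6\delta$ of $a_s$ or $a_{s+1}$. (This is trivial if $a_s^{-1}a_{s+1}\in X$.) Then $z$ is within $D$ of $a_s$ or $a_{s+1}$, and hence within $2D$ of $a'_s$ or $a'_{s+1}$. So in all cases $z$ is within $2D$ of one of $r+1$ vertices of $\gamma$.
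\end{proof}

\section{Algorithm}\label{sec:algorithm}

In this section the input of Theorem~\ref{thm:main} is fixed. As in \cite{Car}, the algorithm guesses a peripheral structure and verifies it by a local-to-global argument. Here the verification takes place in $\CC$, by means of a variant of the induced map of cusped spaces of Agol, Groves and Manning \cite{AGM}. The horoballs of $H$ are built from the metric of the ambient groups $P_i$, and not from word metrics on the parabolic subgroups of $H$. As a result, nothing has to be checked deep inside them, and no distortion functions are needed.

\begin{definition}
A \emph{candidate} $\OO$ is a list of triples $(i_j,g_j,S_j)$, $1\leq j\leq m$, where $g_j\in X^*$ and $S_j\subseteq X_{i_j}^*$ is finite, such that
\[
O_j:=g_jQ_jg_j^{-1}\leq H\qquad\text{for }Q_j:=\langle S_j\rangle.
\]
The graph $\CC_\OO$, with metric $d_\OO$, consists of $\Gamma(H,Y)$, vertices $(h,j,k)$ for $h\in H$ and $k\geq1$, vertical edges as in $\CC$ with $(h,j,0):=h$, and horizontal edges from $(h,j,k)$ to $(hg_jqg_j^{-1},j,k)$ for $k\geq1$ and $q\in Q_j$ with $0<|q|_{i_j}\leq2^k$. Define a map $\phi$ from its vertices to $\CC$ by
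\[
\phi(h)=h,\qquad\phi(h,j,k)=(hg_j,i_j,k)\quad(k\geq1).
\]
The candidate is \emph{good} if $\phi$ is a quasiisometric embedding.
\end{definition}

The horoballs of $\CC_\OO$ correspond to the pairs $(j,hO_j)$. The map $\phi$ is $H$-equivariant, preserves depth and sends edges of horoballs to edges. It is $\mu$-Lipschitz, where $\mu$ is the largest of $1$, the lengths of the words in $Y$ and the numbers $|g_j|+1$. The paths given by Lemma~\ref{lem:horo} lift to $\CC_\OO$, so the following holds.
\begin{itemize}
\item[($*$)] If $u,v$ lie in one horoball of $\CC_\OO$, and $\phi u,\phi v$ are joined by a path of length $\ell$ inside a horoball of $\CC$, then $d_\OO(u,v)\leq2\ell$.
\end{itemize}

For $N\geq2$ let $L,\Lambda,R$ be the constants that Theorem~\ref{thm:ltg} assigns to $\delta,\mu,N$. Say that $(\OO,N)$ \emph{passes} if
\begin{equation}\label{eq:test}
d_\OO(u,v)\leq Nd(\phi u,\phi v)+N
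\end{equation}
holds for $u=1$ and all $u=(1,j,k)$ with $k\leq L$, and for all $v$ with $d_\OO(u,v)\leq L$. This is a finite set of conditions. A good candidate passes for all large $N$, and the next lemma gives the converse.

\begin{lemma}\label{lem:test}
If $(\OO,N)$ passes, then $d_\OO(u,v)\leq\Lambda d(\phi u,\phi v)+\Lambda$ for all $u,v$, and the image of any geodesic from $u$ to $v$ is within Hausdorff distance $R$ of any geodesic from $\phi u$ to $\phi v$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ltg} it suffices to prove \eqref{eq:test} whenever $d_\OO(u,v)\leq L$. If $u$ has depth at most $L$, this follows by equivariance. Otherwise a geodesic from $u$ to $v$ stays in one horoball, so $d(\phi u,\phi v)\leq L$. A geodesic from $\phi u$ to $\phi v$ then also stays in one horoball, and ($*$) applies.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that $(\OO,N)$ passes. Then:
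\begin{enumerate}
\item $H$ is relatively quasiconvex.
\item $O_j=H\cap g_jP_{i_j}g_j^{-1}$ for all $j$, and the infinite $O_j$ form an induced structure.
\item For all $h\in H$,
\[
\frac{|h|_{X\cup\mathcal P}}{2\mu}\leq|h|_{Y\cup\mathcal O}\leq(2\Lambda R+\Lambda+1)(4R+32\delta+1)(|h|_{X\cup\mathcal P}+1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H$ let $\omega_h$ and $\gamma_h$ be geodesics from $1$ to $h$ in $\CC_\OO$ and $\CC$ respectively.

1. A vertex of depth $0$ on $\gamma_h$ is within $R$ of some $\phi v$. Then $v$ has depth at most $R$, so $d(\phi v,H)\leq R+\mu$. Apply Theorem~\ref{thm:qc3}.

2. Suppose that $i_j=i_{j'}=i$ and $hg_{j'}P_i=g_jP_i$ for some $h\in H$. For large $k$ the images of $(1,j,k)$ and $(h,j',k)$ have distance at most $1$, so these two vertices have distance at most $2\Lambda$. Taking $k>2\Lambda$ shows that they lie in one horoball, i.e.\ $j=j'$ and $h\in O_j$. Thus $O_j=H\cap g_jP_{i_j}g_j^{-1}$, and the pairs $(i_j,g_jP_{i_j})$ lie in distinct $H$-orbits. Stabilizers of distinct horoballs of $\CC$ have finite intersection \cite[Prop.~2.36]{Osin}, so the infinite $O_j$ are pairwise non-conjugate in $H$.

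Now let $H\cap gP_ig^{-1}$ be infinite, and let $h=gpg^{-1}$ be one of its elements. By Lemma~\ref{lem:thick} and the slimness of the quadrilateral $1,g,gp,h$, a middle vertex of $\gamma_h$ is within $r=|g|_X+4\delta$ of some $(g,i,k)$ or $(gp,i,k)$. If $h$ is chosen with $d(1,h)$ large, then $k>r+R$. Hence the image of some vertex $(h',j,k')$ of $\omega_h$ lies in the horoball $(i,gP_i)$. So $i_j=i$ and $h'g_jP_i=gP_i$, which gives $H\cap gP_ig^{-1}=h'O_jh'^{-1}$.

3. The first inequality is clear. Consecutive vertices of depth $0$ on $\omega_h$ differ by an element of $Y^{\pm1}\cup\mathcal O$, so it suffices to count these vertices. Assign to each of them a vertex of $\gamma_h$ within distance $R$ of its image. The assigned vertex has depth at most $R$. Two vertices with the same assigned vertex have $d_\OO$-distance at most $2\Lambda R+\Lambda$, so each vertex is assigned at most $2\Lambda R+\Lambda+1$ times. Lemma~\ref{lem:thick} finishes the proof.
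\end{proof}

\begin{lemma}\label{lem:complete}
If $H$ is relatively quasiconvex, then there is a good candidate with $Q_j=P_{i_j}\cap g_j^{-1}Hg_j$ for all $j$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:qc3} there is a finite set $\mathcal B\subseteq G$ containing $1$ such that $H\mathcal B$ contains all vertices of depth $0$ on geodesics with endpoints in $H$. Let the pairs $(i_j,g_jP_{i_j})$ represent the distinct $H$-orbits of the pairs $(i,bP_i)$ with $b\in\mathcal B$. Put $Q_j=P_{i_j}\cap g_j^{-1}Hg_j$. These groups are finitely generated by Theorem~\ref{thm:induced}, so they define a candidate. By construction, $\phi$ sends distinct horoballs into distinct horoballs.

The first claim is that $d_\OO(h,h')\leq Cd(h,h')$ for some $C$ and all $h,h'\in H$. Write the vertices of depth $0$ on a geodesic from $h$ to $h'$ as $h_sb_s$ with $h_s\in H$ and $b_s\in\mathcal B$, taking $b_s=1$ at both ends. It suffices to show $d_\OO(h_s,h_{s+1})\leq C\ell$, where $\ell=d(h_sb_s,h_{s+1}b_{s+1})$.

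If $\ell=1$, then $h_s^{-1}h_{s+1}$ lies in the finite set $H\cap\mathcal BX\mathcal B^{-1}$. Otherwise the segment passes through a horoball, and $h_s^{-1}h_{s+1}=bpb'^{-1}$ with $b,b'\in\mathcal B$, $p\in P_i$ and $|p|_i\leq\ell2^\ell$. For each of the finitely many triples $(b,i,b')$ that occur, fix $f=bp_0b'^{-1}\in H$ with $p_0\in P_i$, and fix a decomposition $b=eg_jp_1$ with $e\in H$, $i_j=i$ and $p_1\in P_i$. Then
\[
h_s^{-1}h_{s+1}=e\,(g_jqg_j^{-1})\,e^{-1}f,\qquad q=p_1pp_0^{-1}p_1^{-1},
\]
and hence $q\in Q_j$. The elements $e,f,p_0,p_1$ range over finite sets, and $d_\OO(1,g_jqg_j^{-1})\leq2\log_2(|q|_i+1)+3$. This proves the claim.

Now let $u,v$ be arbitrary vertices, of depths $k,k'$ and lying over $h,h'\in H$. If a geodesic from $\phi u$ to $\phi v$ stays in a horoball, then $u$ and $v$ lie in one horoball and ($*$) applies. Otherwise $k+k'\leq d(\phi u,\phi v)$, and therefore
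\[
d_\OO(u,v)\leq k+k'+Cd(h,h')\leq(2C+1)\,d(\phi u,\phi v)+2C\mu.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Theorem~\ref{thm:wp} and Lemma~\ref{lem:delta} to solve the word problem of $G$ and to compute $\delta$. The candidates can be enumerated, by searching for words over $Y^{\pm1}$ that represent the elements of $g_jS_jg_j^{-1}$.

A bounded part of $\CC_\OO$ can be constructed once finitely many questions ``is $p\in Q_j$?'' have been answered. To answer such a question, enumerate $Q_j$ and read the exclusion list until one of three things happens: $p$ appears in $Q_j$, the statement $p\notin\langle S_j\rangle$ appears in the list, or the enumerated set is closed under multiplication by $S_j^{\pm1}$, so that $Q_j$ is finite and known. This procedure may wait forever, but it never gives a wrong answer.

Run the following steps in parallel for all candidates $\OO$ and all $N\geq2$.
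\begin{itemize}
\item Step 1: Compute $\mu,L,\Lambda,R$ and check whether $(\OO,N)$ passes. If it does not, abandon this instance.
\item Step 2: Compute $\lambda,c$ from Lemma~\ref{lem:sound} and $\nu$ from Theorem~\ref{thm:nu}.
\item Step 3: Compute a hyperbolicity constant $\delta'$ of $\CC_\OO$ from $\delta,\mu,\Lambda$ (cf.~\cite[III.H.1.9]{BH}). List the labels of all closed paths at $1$ in $\CC_\OO$ of length at most $16(\delta'+1)$. Here vertical edges have trivial label, and horizontal edges are labeled by elements of the $O_j$.
\item Step 4: Stop the whole algorithm, and return $\OO$, $\lambda$, $c$, $\nu$ and these labels.
\end{itemize}

The labels from step~3 are defining relators of $H$ as a quotient of the free product $F(Y)*O_1*\cdots*O_m$. Indeed, every relation is the label of a closed path in $\CC_\OO$, and $\pi_1(\CC_\OO)$ is normally generated by closed paths of length at most $16(\delta'+1)$ \cite[III.H.2.6]{BH}. Such a path either lies in a horoball, and then its label is trivial in $O_j$, or it has a translate through $1$. Together with Lemma~\ref{lem:sound} this proves part~1.

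Suppose that $H$ is relatively quasiconvex and that the list is complete for $H$. For the candidate of Lemma~\ref{lem:complete} every question is eventually answered, and this candidate passes for large $N$. So the algorithm stops.

Whichever candidate is returned, Lemma~\ref{lem:sound} gives $Q_j=P_{i_j}\cap g_j^{-1}Hg_j$, so all balls of $\CC_\OO$ can be constructed. By Lemma~\ref{lem:test}, $g\in G$ lies in $H$ if and only if it is a vertex of depth $0$ in the ball of radius $\Lambda|g|_X+\Lambda$ about $1$. This proves part~2.

Finally, (C2) identifies the finite $O_j$. To remove them, write their elements as words over $Y^{\pm1}$, substitute these words in the relators and in the multiplication tables of the removed groups, and multiply the constants by the greatest length of such a word.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
In each case a list that is complete for $H$ can be generated. In case (a), list all true statements. In case (b), list $p\notin\langle S\rangle$ whenever some $g$ is found with $gSg^{-1}\subseteq H$ and $gpg^{-1}\notin H$. In case (c), list it whenever a finite quotient of $P_i$ is found which separates $p$ from $\langle S\rangle$.
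\end{proof}

For fixed $(G,\PP)$, the bound of Theorem~\ref{thm:wp} can be built into the algorithm. The word problems of the $P_i$ are the instances of $\Mem(\PP)$ with $S=\emptyset$. So the proof also shows:

\begin{corollary}\label{cor:upper}
$\RQC(G,\PP)$ is recursively enumerable relative to $\Mem(\PP)$.
\end{corollary}

\section{Marking Rules}\label{sec:rules}

This section translates the finiteness of a closure process on a coset space into relative quasiconvexity. The relators are modeled on those of Rips \cite{Rips}. The way they are used is related to the completion of subgroup graphs in small cancellation groups by Arzhantseva and Ol'shanskii \cite{AO} and by McCammond and Wise \cite{MW}.

Let $P=P_1*\cdots*P_n$ and $B=P*F$, where $F$ is free of finite rank. Fix a finite set of \emph{markers}.

\begin{definition}
A \emph{configuration} $(K,M)$ consists of a subgroup $K\leq B$ and, for each marker $a$, a subset $M_a=KM_a\subseteq B$. The elements of $M_a$ are said to \emph{carry} $a$. The configuration is \emph{finite} if $\bigcup_aM_a$ consists of finitely many cosets $Kg$.

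There are two kinds of \emph{rules}. In both, $a,b,m$ are markers, not necessarily distinct, and $u,r\in B$:
\begin{itemize}
\item $[a,b\to u,m]$: if $g$ carries $a$ and $b$, then $gu$ carries $m$.
\item $[a,b\to r]$: if $g$ carries $a$ and $b$, then $grg^{-1}\in K$.
\end{itemize}
A \emph{seed} $(S,T)$ consists of finite subsets $S$ and $T_a$ of $B$. For a given set of rules, its \emph{closure} is the smallest configuration that satisfies the rules and has $S\subseteq K$ and $T_a\subseteq M_a$ for all $a$.
\end{definition}

The closure exists because the rules are preserved under intersections.

\begin{proposition}\label{prop:rules}
For every finite set of rules there are a finitely generated group $G$, hyperbolic relative to $\PP$, and a computable map from seeds to finite sets $Y\subseteq X^*$ such that $\langle Y\rangle$ is relatively quasiconvex if and only if the closure of the seed is finite. If the $P_i$ are finitely presented, so is $G$.
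\end{proposition}

The proof uses Greendlinger's lemma for free products \cite[Thm.~V.9.3]{LS}, in the following form. Suppose that a symmetrized set of relators satisfies $C'(1/12)$. Then the reduced word of any non-trivial element of its normal closure has a subword $s$ such that some cyclically reduced relator has the reduced form $st$ with $|s|>\frac34|st|$.

\begin{proof}
\emph{The group.} Embed $F$ in a free product of groups of order $2$, by sending each basis element to the product of two new involutions. This does not change closures. So assume from now on that $B$ is the free product of the $P_i$ and finitely many finite groups. Discard the vacuous rules $[a,b\to1]$, $[a,b\to1,a]$ and $[a,b\to1,b]$.

For each marker $a$ take two cyclic groups $\langle z_a\rangle$ and $\langle\bar z_a\rangle$ of a large finite order $o$. Let $E$ be the free product of $B$ and all these groups. A \emph{letter} is a non-trivial element of one of the free factors of $E$ just described. Letters from $\langle z_a\rangle$ or $\langle\bar z_a\rangle$ are \emph{marker letters of type $a$}. Lengths count letters.

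The rule $[a,b\to u,m]$ has the two \emph{heads} $uz_mu^{-1}$ and $u\bar z_mu^{-1}$. The rule $[a,b\to r]$ has the single head $r$. Let $\kappa$ bound the lengths of all heads, and put $\ell=12(\kappa+3)$. For each head $\theta$ of each rule form the cyclically reduced relator
\[
\theta^{-1}W,\qquad W=z_a^{e+1}\bar z_b^{e+1}z_a^{e+2}\bar z_b^{e+2}\cdots z_a^{e+\ell}\bar z_b^{e+\ell}.
\]
Choose the offsets $e\geq1$ so that the intervals $[e+1,e+\ell]$ of different relators are disjoint, and choose $o>2(e+\ell)$ for all of them. Let $G$ be the quotient of $E$ by these relators.

Each letter of each $W^{\pm1}$ occurs exactly once in the relators and their inverses, so it cannot be an interior letter of a piece. Pieces therefore have length at most $\kappa+2$, and $C'(1/12)$ holds. By Greendlinger's lemma the factors embed in $G$, and Dehn's algorithm gives a linear relative Dehn function. After dropping the finite factors, $G$ is hyperbolic relative to $\PP$.

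Let $X$ consist of the $X_i$ and the letters of the finite factors. The geodesics of $\Gamma(G,X\cup\mathcal P)$ are then labeled by the shortest words representing an element of $G$. Such words are called \emph{geodesic}.

To a seed $(S,T)$ assign
\[
Y=S\cup\{gz_ag^{-1},\ g\bar z_ag^{-1}\mid a\text{ a marker},\ g\in T_a\}.
\]
Let $H=\langle Y\rangle\leq G$, and let $(K,M)$ be the closure of the seed.

\smallskip
\emph{Readable words.} Let $\rho\colon E\to B$ be the retraction that kills the marker letters. A word $w$ is \emph{readable from $Kg$} if $g\rho(w_1)$ carries $a$ whenever $w=w_1zw_2$ with $z$ a marker letter of type $a$. It then \emph{leads to} $Kg\rho(w)$. Readable words can be concatenated, reversed and reduced.

So the elements of $E$ whose reduced word is readable from $K$ and leads to $K$ form a subgroup $J$, and $J\cap B=K$. It is generated by $K$ and the elements $gz_ag^{-1}$, $g\bar z_ag^{-1}$ with $g\in M_a$.

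The image of $J$ in $G$ is $H$. It clearly contains $H$. Conversely, consider the elements of $B$ with image in $H$ and, for each $a$, the elements $g\in B$ for which $gz_ag^{-1}$ and $g\bar z_ag^{-1}$ have image in $H$. These form a configuration which contains the seed. It satisfies the rules because $\theta=W$ in $G$. Hence it contains $(K,M)$.

\smallskip
\emph{Claim 1. Let $st$ be a cyclic permutation of a relator or of its inverse, with $|s|\geq\kappa+3$. Then $s$ contains two adjacent marker letters. If $s$ is readable from $Kg$, then $st$ is readable from $Kg$ and leads to $Kg$.}

The word $s$ contains at least three letters of $W^{\pm1}$, in at most two blocks, and hence two consecutive ones. These have types $a$ and $b$ and are read at the same coset $Kg'$. So the rule applies at $g'$, and it says that $\theta^{-1}W$ is readable from $Kg'$ and leads back to $Kg'$. The word $st$ is read along the same closed path, possibly backwards, starting from $Kg$.

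\smallskip
\emph{Claim 2. Let $u$ be a reduced word and $v$ a geodesic word with the same image in $G$. If $u\in J$, then $v\in J$. If $u$ has no two adjacent marker letters, then $u=v$.}

Suppose that $u\neq v$ in $E$. The reduced word of $v^{-1}u$ consists of a prefix of $v^{-1}$, at most one further letter, and a suffix of $u$. Write it as $w_1sw_2$, with $s$ and $r=st$ as in Greendlinger's lemma. Since $v$ is geodesic, at most $|r|/2$ letters of $s$ lie in $v^{-1}$. So $s=s_1s_2$ and $u=u_1s_2w_2$ with
\[
|s_2|>|r|/4-1\geq\kappa+3.
\]
By Claim~1, $u$ has two adjacent marker letters. This proves the second assertion.

If $u\in J$, then Claim~1 applied to $s_2ts_1$ shows that $\tilde u=u_1(ts_1)^{-1}w_2$ lies in $J$. It has the same image in $G$ as $u$, and $v^{-1}\tilde u=w_1t^{-1}w_2$ is shorter than $v^{-1}u$. The first assertion follows by induction on $|v^{-1}u|$.

\smallskip
\emph{A finite closure implies relative quasiconvexity.} Let $\Omega$ be a finite set of representatives of the marked cosets, and let $\hat g\in\Omega$ represent $Kg$. Let $K'\leq K$ be generated by $S$, the elements $g\hat g^{-1}$ with $g\in\bigcup T_a$, and the elements $\omega u(\widehat{\omega u})^{-1}$ or $\omega r\omega^{-1}$ for each $\omega\in\Omega$ and each rule that applies at $\omega$. Together with the sets $K'(\Omega\cap M_a)$, this subgroup forms a configuration which contains the seed and satisfies the rules. Hence $K=K'$, so $K$ and $J$ are finitely generated.

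Let $\Pi\subseteq E$ be the finite set of prefixes of the words in a finite symmetric generating set of $J$. Reducing a word creates no new prefixes, viewed as elements of $E$. So all prefixes of reduced words in $J$ lie in $J\Pi$. By Claim~2, every vertex of a geodesic from $1$ to an element of $H$ lies in the image of $J\Pi$, which is at bounded $d_X$-distance from $H$.

\smallskip
\emph{Relative quasiconvexity implies a finite closure.} If $g\in M_a$, then the reduced word $gz_ag^{-1}$ is geodesic by Claim~2. It represents an element of $H$ and passes through $g$. So the marked elements lie within $d_X$-distance $\nu$ of $H$, and hence in finitely many cosets $Hg$. If $g,g'\in B$ and $Hg=Hg'$, then the reduced word of $g'g^{-1}$ is geodesic, and so it lies in $J\cap B=K$, both by Claim~2. Thus there are only finitely many marked cosets $Kg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
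By Corollary~\ref{cor:upper}, 1 implies 2. For the converse let $B=P*\langle t\rangle$, and take markers $a,b,b',f$ with the rules
\[
[a,b\to1,f],\qquad[f,f\to t,f],\qquad[a,b'\to t].
\]
Let $(p,S)$ be an instance of the membership problem, and let $Q=\langle S\rangle$. Consider two seeds with first component $S$. Sets $T_m$ that are not mentioned are empty.

The first seed has $T_a=\{1\}$ and $T_b=\{p\}$. Its closure has $K=Q$. If $p\notin Q$, no rule applies and the closure is finite. If $p\in Q$, the infinitely many cosets $Qt^k$, $k\geq0$, are marked.

The second seed has $T_a=T_f=\{1\}$ and $T_{b'}=\{p\}$. If $p\notin Q$, then $K=Q$ and all $Qt^k$, $k\geq0$, are marked. If $p\in Q$, then $K=\langle Q,t\rangle$ and $K$ is the only marked coset.

So for the group $G$ of Proposition~\ref{prop:rules}, both $\Mem(\PP)$ and its complement are many-one reducible to $\RQC(G,\PP)$. Any oracle that enumerates $\RQC(G,\PP)$ therefore decides $\Mem(\PP)$.
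\end{proof}

\section{Counter Machines}\label{sec:machines}

This section proves Theorem~\ref{thm:jump}. The upper bound follows from Corollary~\ref{cor:upper}. For the lower bound, let the $P_i$ be recursively presented, so that $\Mem(\PP)$ is recursively enumerable.

The idea is to simulate, by marking rules, a machine that submits an infinite sequence of membership queries and can continue only after a positive answer. Waiting for an answer marks no new cosets, since it happens inside a peripheral subgroup.

\paragraph{The queries.}
Let $S_0,S_1,\ldots$ be an effective list of all finite sets of words over a single $X_i$, and put $Q_j=\langle S_j\rangle$. Write instances of the membership problem as pairs $(p,j)$. There are finite sets $D(e,r)$ of instances, computable from $e,r\in\N$, such that
\begin{equation}\label{eq:jump}
e\in\Mem(\PP)'\iff D(e,r)\cap\Mem(\PP)=\emptyset\ \text{ for some }r.
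\end{equation}
Indeed, suppose that $r$ codes a halting computation of the $e$-th oracle machine on input $e$, together with a time by which all its positively answered queries have been enumerated into $\Mem(\PP)$. Then let $D(e,r)$ consist of its negatively answered queries. For all other $r$, let $D(e,r)$ consist of one fixed element of $\Mem(\PP)$.

\paragraph{An auxiliary group.}
The following is Higman's device of benign subgroups \cite{Hig}. Let $B_0=P*\langle t\rangle$ and $A=\langle t^jQ_jt^{-j}\mid j\in\N\rangle$. The groups $t^jPt^{-j}$ generate their free product, so $t^jpt^{-j}\in A$ if and only if $p\in Q_j$.

Let $V$ be a copy of $B_0$. The double $B_0*_AV$ is finitely generated and recursively presented. By Higman's embedding theorem it is a subgroup of a finitely presented group $U=\langle\Sigma\mid\mathcal R\rangle$. One may assume that $\Sigma$ contains, as distinct letters, the set $X_P=\bigsqcup X_i$, the element $t$ and a generating set $\Sigma_V$ of $V$. In $U$,
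\begin{equation}\label{eq:benign}
t^jpt^{-j}\in V\iff p\in Q_j.
\end{equation}
For $s\in S_j$, a search therefore finds an identity in the free group $F(\Sigma)$ of the form
\begin{equation}\label{eq:identity}
t^jst^{-j}=v\prod_lw_lr_lw_l^{-1},\qquad v\in F(\Sigma_V),\quad r_l\in\mathcal R^{\pm1}.
\end{equation}

\paragraph{The machine.}
Consider nondeterministic machines with finitely many states, $k$ counters with values in $\N$, and a \emph{position} $w\in F(\Sigma)$. An instruction leads from a state $q$ to a state $q'$ and performs one of five actions:
\begin{itemize}
\item increment counter $i$;
\item decrement counter $i$, available only if it is positive;
\item a zero test, available only if counter $i$ is zero;
\item a move, which replaces $w$ by $ws$ for a given $s\in\Sigma^{\pm1}$;
\item a home test, available only if $w$ represents an element of $V$.
\end{itemize}
A \emph{run} on input $e$ is a sequence of available instructions. It starts in a state $q_0$ at position $1$, with $e$ in the first counter and $0$ in the others.

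Counter machines compute all partial recursive functions \cite{Min}. So there is a machine which carries out the following round for $r=0,1,2,\ldots$, keeping $r$ in a counter:
\begin{enumerate}
\item Choose $(p,j)\in D(e,r)$, and stop if this set is empty. This is the only nondeterministic step.
\item For each $s\in S_j$ find an identity \eqref{eq:identity}. For each $w_l$ in it, move to $w_l$ and back to $1$.
\item Move to $t^jpt^{-j}$, perform the home test, and move back to $1$.
\end{enumerate}
By \eqref{eq:jump} and \eqref{eq:benign}, the machine has only finitely many runs if $e\in\Mem(\PP)'$, and it has a run through all rounds otherwise.

\paragraph{The rules.}
Let $B=P*F(\Sigma\setminus X_P)*F(x_1,\ldots,x_k)$, and regard positions as elements of $B$. Let $\pi\colon B\to U\times\Z^k$ be the natural homomorphism, which sends $x_i$ to the $i$-th basis vector $\varepsilon_i$. The markers are the states, $\alpha$ (active), $\beta$ (home), and $\zeta_i$ (zero) and $\eta_i$ (positive) for $1\leq i\leq k$. With $\Delta=\Sigma^{\pm1}\cup\{x_1,\ldots,x_k\}$, the rules are:
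\begin{itemize}
\item[(R1)] $[q,q\to1,\alpha]$ for all states $q$, and $[\alpha,\eta_i\to x_i^{-1},\alpha]$.
\item[(R2)] $[\alpha,\alpha\to r]$ for $r\in\mathcal R$, and for $r=x_isx_i^{-1}s^{-1}$ with $s\in\Delta$.
\item[(R3)] $[\alpha,\zeta_i\to s,\zeta_i]$ for $s\in\Delta\setminus\{x_i\}$, $[\alpha,\zeta_i\to x_i,\eta_i]$, $[\alpha,\eta_i\to s,\eta_i]$ for $s\in\Delta$, and $[\alpha,\beta\to x_i,\beta]$.
\item[(R4)] One rule for each instruction from $q$ to $q'$. For the five actions, in the order above, it is
\begin{gather*}
[q,q\to x_i,q'],\quad[q,\eta_i\to x_i^{-1},q'],\quad[q,\zeta_i\to1,q'],\\
[q,q\to s,q'],\quad[q,\beta\to1,q'].
\end{gather*}
\end{itemize}
The seed for input $e$ has $S=\Sigma_V$. It puts $q_0$ on $x_1^e$, $\alpha$ on $1,x_1,\ldots,x_1^e$, and $\beta$ and all $\zeta_i$ on $1$. Let $(K,M)$ be its closure. By Proposition~\ref{prop:rules}, the next two lemmas complete the proof of Theorem~\ref{thm:jump}.

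\begin{lemma}\label{lem:finite}
The image of $K$ in $\Z^k$ is trivial. If $e\in\Mem(\PP)'$, then $(K,M)$ is finite.
\end{lemma}

\begin{proof}
Write $\pi(g)=(\bar g,m)$ and consider the following configuration. Its subgroup is $\pi^{-1}(V\times\{0\})$. An element $g$ carries $\alpha$ and all states if $m\in\N^k$, carries $\zeta_i$ if $m_i=0$, carries $\eta_i$ if $m_i>0$, and carries $\beta$ if $\bar g\in V$. This configuration contains the seed and satisfies the rules, so it contains $(K,M)$. In particular the first assertion holds.

To a finite run associate the element $x_1^eu_1\cdots u_l$, where $u_1,\ldots,u_l\in B$ are the elements appearing in the rules (R4) of its instructions. Its image under $\pi$ records the final position and counters. Let $E_q$ be the set of elements associated to runs that end in state $q$. If a rule (R4) with first premise $q$ applies at $g\in E_q$, then by the previous paragraph its instruction is available after the corresponding run. So replacing each $M_q$ by $M_q\cap KE_q$ preserves the rules and the seed. By minimality, $M_q\subseteq KE_q$.

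Let $E'$ be the set of elements $g\xi$, where $g\in\bigcup E_q$, $\xi$ is a word in $x_1^{-1},\ldots,x_k^{-1}$, and $\pi(g\xi)\in U\times\N^k$. The same argument, applied to (R1), gives $M_\alpha\subseteq KE'$. The remaining markers come from the seed or from (R3), so they lie in $K\cup KE'\Delta$. If $e\in\Mem(\PP)'$, then the $E_q$ and $E'$ are finite.
\end{proof}

\begin{lemma}
If $e\notin\Mem(\PP)'$, then $(K,M)$ is infinite.
\end{lemma}

\begin{proof}
Fix a run through all rounds. For a positive word $\xi$ in $x_1,\ldots,x_k$ let $[\xi]\in\N^k$ be its vector of exponent sums. It will be shown by induction that whenever the run is in state $q$, at position $w$ and with counter vector $m$, the following hold for all $\xi$ with $[\xi]\leq m$ coordinatewise:
\begin{itemize}
\item[(i)] for each $i$, $w\xi$ carries $\zeta_i$ if $[\xi]_i=0$ and $\eta_i$ if $[\xi]_i>0$;
\item[(ii)] $w\xi$ carries $q$ if $[\xi]=m$;
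\item[(iii)] $w\xi$ carries $\alpha$.
\end{itemize}
By (R1) and downward induction on the length of $\xi$, (iii) follows from (i) and (ii). By (iii) and (R2),
\begin{equation}\label{eq:commute}
Kw\xi x_is=Kw\xi sx_i\qquad\text{for }[\xi]\leq m,\ s\in\Delta.
\end{equation}
In particular $Kw\xi$ depends only on $[\xi]$, as long as $[\xi]\leq m$.

At the start, the assertions follow from the seed and (R3). A decrement or a zero test preserves (i), and it preserves (ii) by (R4) and the last remark.

For a move by $s$, \eqref{eq:commute} gives $Kws\xi=Kw\xi s$ whenever $[\xi]\leq m$. So (R3) gives (i), and (R4) gives (ii).

For an increment of counter $i$, let $[\xi]\leq m+\varepsilon_i$ with $[\xi]_i=m_i+1$. Let $\xi'$ be obtained from $\xi$ by deleting the last $x_i$. Moving that letter to the right by \eqref{eq:commute} gives $Kw\xi=Kw\xi'x_i$, where $[\xi']\leq m$. Again (R3) gives (i), and (R4) gives (ii).

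Finally, consider a home test at $w=t^jpt^{-j}$. It is available, so $p\in Q_j$ by \eqref{eq:benign}. The run has already visited each $w_l$ in the identities \eqref{eq:identity}, so these elements carry $\alpha$. By (R2), $w_lr_lw_l^{-1}\in K$. Since $\Sigma_V\subseteq K$, it follows that $t^jS_jt^{-j}\subseteq K$. As $P$ is a subgroup of $B$, this gives $w\in K$. So $w$ carries $\beta$, and by (iii) and (R3) so does every $w\xi$ with $[\xi]\leq m$. Now (R4) gives (ii), and the induction is complete.

The counter holding $r$ is unbounded along the run, so the marked elements have infinite image in $\Z^k$. Since $K$ has trivial image, they lie in infinitely many cosets of $K$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Each of Carstensen's three assumptions is now accounted for. Assumption (C0) is unnecessary. Assumption (C2) is needed only to remove finite groups from the output, and \cite[Sec.~5]{Car} shows that it is necessary for that. Assumption (C1) can be replaced by information about the parabolic subgroups of $H$ alone. By Theorem~\ref{thm:iff}, however, no weaker condition on $\PP$ allows detection for all $G$ and $H$.

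Theorem~\ref{thm:iff} turns results on the membership problem into results on detection. For example, Kazachkov \cite{Kaz} has recently shown that a right-angled Artin group $P$ has decidable membership problem exactly when its defining graph has no induced cycle of length at least $4$. The positive direction goes back to \cite{KWM}. So these are exactly the right-angled Artin groups $P$ for which relative quasiconvexity can be detected in all groups hyperbolic relative to $P$.

If $\Mem(\PP)$ is decidable, then Theorem~\ref{thm:jump} gives a group in which relative quasiconvexity is equivalent to the halting problem. So for no family $\PP$ can the semi-algorithm be replaced by a decision procedure, or its running time be bounded by a computable function.

\smallskip
Two limitations remain. First, the lower bounds concern the worst group $G$ for a given $\PP$. In particular groups detection can be easier: every subgroup of $(G,\{G\})$ is relatively quasiconvex. The full conclusion of Theorem~\ref{thm:main} does require (C1) in every $G$, since it solves the membership problem for the finitely generated subgroups of the $P_i$. Second, the lower bound in Theorem~\ref{thm:jump} is proved only for recursively presented peripheral subgroups. Theorem~\ref{thm:iff} has no such restriction, but whether the jump is attained for all finitely generated $\PP$ is not settled here.

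\end{document}
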